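\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{{\rm e}}
\def\H{{\mathcal H}}
\def\V{{\mathcal V}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\W{{\mathcal W}}
\def\FF{{\mathcal F}}
\def\RR{{\mathcal R}}
\def\E{{\mathsf E}}
\def\F{{\mathsf F}}
\def\M{{\mathsf M}}
\def\B{{\mathsf B}}
\def\LL{{\mathsf L}}
\def\AA{{\mathbb A}}
\def\BB{{\mathbb B}}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Large solutions of the JMGT equation with memory]
{Large solutions of the Jordan-Moore-Gibson-Thompson equation with memory}
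\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth bounded domain of $\R^3$, we study the equation
\begin{align*}
&\partial_{ttt}u+\alpha\partial_{tt}u-\beta\Delta\partial_tu-\gamma\Delta u+\int_0^tg(s)\Delta u(t-s)ds\\
&\quad+\partial_t\big[f(\partial_tu)+P_0(\partial_tu,\nabla u)\big]+\dv P_1(\partial_tu,\nabla u)=0,
\end{align*}
with initial data of arbitrary size and a kernel $g$ which need not be convex, monotone or positive.
For nonlinearities of linear growth, with the corresponding bounds on two derivatives, all regular data
generate global strong solutions. For nonlinearities with a convex potential, where $f$ may have any
subquintic growth, all finite energy solutions decay exponentially under a frequency condition on $g$.
When $g\geq0$, this condition is necessary for the decay to hold on every domain.
For the quadratic equation of Westervelt type, we show that blow up forces the time integral of the
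maximum of the pressure to diverge, and that a one-sided bound on the pressure yields exponential decay.
\end{abstract}

\maketitle

\section{Preamble: The JMGT Equation}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $A=-\Delta$ with Dirichlet boundary conditions.
The Jordan-Moore-Gibson-Thompson (JMGT) equation \cite{JOR}
\begin{equation}
\label{JMGT}
\partial_{ttt}u+\alpha\partial_{tt}u+\beta A\partial_tu+\gamma Au
=\partial_t\big[k(\partial_tu)^2+k'|\nabla u|^2\big]
\end{equation}
describes sound waves of finite amplitude in a thermally relaxing fluid. The unknown is the velocity potential,
so that $\partial_tu$ is proportional to the acoustic pressure. The equation is of Westervelt type if $k'=0$,
and of Kuznetsov type otherwise. For positive parameters, its linear part, the MGT equation, is exponentially stable precisely
when the \emph{stability number}
$$\varkappa=\beta-\frac{\gamma}{\alpha}$$
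is positive \cite{KLM}. The known global theory of \eqref{JMGT} on bounded domains, surveyed in \cite{KAL}, has two sides:
\begin{itemize}
\item[$\bullet$] If $\varkappa>0$, \emph{small} regular solutions are global and decay exponentially (see \cite{KLP} for the Westervelt case).
\smallskip
\item[$\bullet$] If $k>0=k'$, some \emph{large} solutions blow up, and the pressure becomes unbounded.
The same occurs for other convex nonlinearities of superlinear power growth \cite{NW}.
\end{itemize}
The right-hand side of \eqref{JMGT}, however, is only a Taylor polynomial of the constitutive laws.
It is then natural to ask for which laws the waves of any amplitude remain regular and die out.

\section{Introduction}

\noindent
Allowing for general laws, and adding a memory term to account for molecular relaxation, we arrive at
\begin{align}
\label{EQ}
&\partial_{ttt}u+\alpha\partial_{tt}u+\beta A\partial_tu+\gamma Au-g*Au\\
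&\quad+\partial_t\big[f(\partial_tu)+P_0(\partial_tu,\nabla u)\big]+\dv P_1(\partial_tu,\nabla u)=0,\notag
\end{align}
where $(g*y)(t)=\int_0^tg(s)y(t-s)ds$.

In the linear case with $\varkappa>0$, exponential stability was proved by Lasiecka and Wang \cite{LW} for convex kernels
of mass less than $\gamma$ such that $g'+\delta g\leq0$. Conti, Liverani and Pata \cite{CLP}, whose paper is our
starting point, obtained it for positive, decreasing, exponentially vanishing kernels of mass less than $\gamma$, subject only to
\begin{equation}
\label{CLP}
g''\geq(\alpha-\delta)g'\quad\text{for some }\delta>0.
\end{equation}
For the quadratic equation with memory, global solutions have been constructed for small data
\cite{LAS,NS1,NS2}. Without memory, smallness can be confined to lower order norms \cite{BCL,SH}.
Large data have been treated for lower order source terms \cite{CLC}, and in the neighboring theory of relaxation
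systems, where globally Lipschitz nonlinearities are customary. There, the closest work is the one of
Lattanzio and Tzavaras \cite{LT}. It concerns a model in the whole space with $g=0$ and a nonlinearity depending on $\nabla u$ alone,
a case for which we claim no novelty. We know of no global regularity or decay result for large solutions
of the JMGT equation with memory.

\smallskip
We remove both the smallness of the data and the pointwise restrictions on the kernel. More precisely:
\begin{enumerate}
\item[$\bullet$] We prove \emph{global regularity} for all regular data, all summable kernels and all values of $\varkappa$,
when the nonlinearity grows linearly. No sign condition is needed.
\smallskip
\item[$\bullet$] We prove the \emph{exponential decay of every solution} when the nonlinearity has a convex potential.
The condition on the kernel is the one dictated by the linear equation.
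\smallskip
\item[$\bullet$] We deduce that the solutions of the quadratic Westervelt model are controlled by the \emph{positive part} of the pressure.
\end{enumerate}

The first point is the delicate one. Even if the nonlinearity has compact support, differentiating the equation produces
a term which is quadratic in $(\partial_{tt}u,\nabla\partial_tu)$. The Sobolev inequalities then give only $e'\leq Ce^{3/2}$ for the
higher order norm $e$, which does not exclude blow up. We proceed through an intermediate level instead.
Composition with the nonlinearity obeys a \emph{linear} bound as long as fewer than $3/2$ time derivatives are involved.
This phenomenon was discovered by Bourdaud and Meyer \cite{BM} for the absolute value, and we adapt their argument.
The resulting gain is just too small to be used through the Sobolev embedding, but it is enough for the Strichartz estimate of
Burq, Lebeau and Planchon~\cite{BLP}.

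The other ingredients have the following origins. Weak solutions are handled by monotonicity, as in Lions and Strauss \cite{LS}.
The basic multiplier is the one used in \cite{CLP}, and convexity produces a free energy as in \cite{LT}.
The use of kernels of positive type is classical for Volterra equations; see \cite{CS} for wave equations with memory.

\subsection*{Plan of the paper}
Sections~\ref{SFS} and \ref{SMR} contain the assumptions and the statements.
Two tools are prepared in Sections~\ref{SLIN} and \ref{SCOMP}.
In Sections~\ref{SEU}--\ref{SDEC} we analyze the problem with $f$ globally Lipschitz.
This restriction is removed in Section~\ref{SPROOF}, where the proofs are completed.

\section{Functional Setting and Notation}
\label{SFS}

\subsection*{Geometric spaces}
We write $\l\cdot,\cdot\r$ and $\|\cdot\|$ for the scalar product and the norm in $H=L^2(\Omega)$, also for vector-valued functions,
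and we use the same brackets for dualities. The space $H^j$ is the domain of $A^{j/2}$ (the dual of $H^{-j}$ if $j<0$), with product
$\l\cdot,\cdot\r_j$ and norm $\|\cdot\|_j$. Sobolev spaces without boundary conditions are denoted by $W^{s,r}$.
The weak and the strong phase spaces are
$$\H=H^1\times H^1\times H\qquad\text{and}\qquad\V=H^2\times H^2\times H^1.$$
Given $u$, we always set
$$v=\partial_tu,\qquad w=\partial_{tt}u,\qquad z=(v,\nabla u),\qquad\text{so that}\qquad\partial_tz=(w,\nabla v).$$
A generic point of $\R\times\R^3$ is also written $z=(v,\xi)$.

\subsection*{Properties of the memory kernel}
Throughout, $\beta>0$, $\alpha,\gamma\in\R$ and $g\in L^1(\R^+)$. We put
$$G(s)=\int_s^\infty g(y)dy,\qquad\kappa=G(0),\qquad K=g+\alpha G,\qquad b=\alpha\beta-\gamma.$$
The next two hypotheses are used for the decay only.
\begin{enumerate}
\item[{\bf (g1)}] $\int_0^\infty\e^{\delta s}|g(s)|ds<\infty$ for some $\delta>0$.
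\smallskip
\item[{\bf (g2)}] $\alpha>0$ and $\mu=\inf_{\nu\in\R}\Phi(\nu)>0$, where
$$\Phi(\nu)=b+\int_0^\infty K(s)\cos\nu s\,ds.$$
\end{enumerate}
Since $\Phi(\nu)\to b=\alpha\varkappa$ at infinity, (g2) implies $\varkappa>0$.

\begin{example}
\label{exa}
Let $\alpha>0$, $\varkappa>0$, and let (g1) hold. Then (g2) is satisfied in the following cases.
\begin{itemize}
\item[(i)] The kernels of \cite{CLP}. Indeed, $K'=g'-\alpha g\leq0$, while \eqref{CLP} gives $K''=g''-\alpha g'\geq0$.
A summable convex function has nonnegative cosine transform, so $\Phi\geq b$.
\item[(ii)] Nonincreasing kernels, possibly discontinuous, with $\kappa<b$. Here the cosine transform of the convex function $G$ is nonnegative,
so $\Phi\geq b-\kappa$.
\item[(iii)] Kernels of any sign with $\int_0^\infty(1+\alpha s)|g(s)|ds<b$.
\end{itemize}
\end{example}

\subsection*{Properties of the nonlinearity}
Let $P=(P_0,P_1):\R^4\to\R\times\R^3$. We always assume:
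\begin{enumerate}
\item[{\bf (n1)}] $f$ and $P$ are of class $\C^1$ and vanish at zero, $DP$ is bounded, and
$$0\leq f'(v)\leq C(1+|v|^q)\quad\text{for some }q\in[0,4).$$
\end{enumerate}
By changing $\alpha$, this covers the case where $f'$ is merely bounded below.
For the regularity and for the decay we will require, respectively:
\begin{enumerate}
\item[{\bf (n2)}] $q=0$, $f$ and $P$ are of class $\C^2$, and
$$(1+|v|)|f''(v)|+(1+|z|)|D^2P(z)|\leq C.$$
\item[{\bf (n3)}] $P=D\N$ for a convex function $\N$ with $\N(0)=0$, and
$$P_1(0,\xi)\cdot\xi\leq\gamma_1|\xi|^2\quad\text{for some }\gamma_1<\gamma-\kappa.$$
\end{enumerate}

\begin{remark}
Every smooth law, including the one in \eqref{JMGT}, complies with (n2) once it is cut off outside an arbitrarily large ball.
If $P=0$, then (n3) is the usual condition $\kappa<\gamma$. A typical pair satisfying (n1) and (n3) is
$f(v)=|v|^qv$ and $\N(z)=\gamma_1(\sqrt{1+|z|^2}-1)$, with $0\leq\gamma_1<\gamma-\kappa$.
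\end{remark}

\section{Statement of the Main Results}
\label{SMR}

\begin{definition}
A function $u$ is a \emph{weak solution} on $[0,T]$ with data $(u_0,v_0,w_0)\in\H$ if $(u,v,w)$ is weakly continuous
with values in $\H$, takes the given data at $t=0$, and \eqref{EQ} holds in the sense of $H^{-1}$-valued distributions.
It is a \emph{strong solution} if, in addition, $(u,v,w)\in\C([0,T],\V)$ and $\partial_tw\in\C([0,T],H)$. The energy is
$$\E(t)=\|u(t)\|_1^2+\|v(t)\|_1^2+\|w(t)\|^2.$$
\end{definition}

\begin{theorem}
\label{EU}
All data in $\H$ generate a unique weak solution on every interval $[0,T]$.
\end{theorem}

The two central results follow.

\begin{theorem}
\label{REG}
Assume {\rm (n2)}. For all data in $\V$, the solution is strong on every interval $[0,T]$.
\end{theorem}

In absence of sign conditions, the linear growth cannot be replaced by any larger power.
Indeed, the blow up theorem of \cite{NW}, stated there for the pressure and $g=0$, applies to
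$P_0=1-(1+v^2)^{(1+\varepsilon)/2}$ for every $\varepsilon>0$.

\begin{theorem}
\label{EXP}
Assume {\rm (g1)} and {\rm (n3)}.
\begin{itemize}
\item[(i)] If {\rm (g2)} holds, then for every $R>0$ there are $M\geq1$ and $\omega>0$ such that
\begin{equation}
\label{DECAY}
\E(t)\leq M\E(0)\e^{-\omega t}
\end{equation}
for all $t\geq0$ and all weak solutions with $\E(0)\leq R$. If $q=0$, then $M$ and $\omega$ do not depend on $R$.
\smallskip
\item[(ii)] If $\alpha>0$, $g\geq0$ and {\rm (g2)} fails, then on a suitable dilation of $\Omega$ the conclusion of {\rm (i)} is false,
already for $f=0$ and $P=0$.
\end{itemize}
\end{theorem}

Thus, for nonnegative kernels, exponential stability of the linear equation on all domains is \emph{equivalent} to the
exponential decay in the large for the whole nonlinear class. By Example~\ref{exa}, part (i) contains the decay theorem of \cite{CLP}
for the Dirichlet Laplacian. The energy used there has the extra term $\int_0^t-g'(s)\|u(t)-u(t-s)\|_1^2ds$, whose decay follows from \eqref{DECAY}.

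\smallskip
Lastly, we return to the quadratic model
\begin{equation}
\label{WEST}
\partial_{ttt}u+(a-2k\partial_tu)\partial_{tt}u+\beta A\partial_tu+\gamma Au-g*Au=0,\qquad a\in\R,\quad k>0.
\end{equation}

\begin{theorem}
\label{QUAD}
For all data in $\V$, equation \eqref{WEST} has a unique strong solution on a maximal interval $[0,T_*)$.
\begin{itemize}
\item[(i)] If $T_*<\infty$, then
$$\int_0^{T_*}\max_{\overline\Omega}v(\cdot,t)\,dt=\infty.$$
\item[(ii)] Let $\kappa<\gamma$, and let {\rm (g1)-(g2)} hold for some value of $\alpha$. If $a-2kv\geq\alpha$ on $\Omega\times[0,T_*)$,
then $T_*=\infty$ and $\E(t)$ decays exponentially.
\end{itemize}
\end{theorem}

For the quadratic law, (i) sharpens the criterion $\limsup_{t\to T_*}\|v(t)\|_{L^\infty}=\infty$ of \cite{NW}, where $g=0$.
When $g=0$ and $\gamma>0$, the assumption of (ii) says that the coefficient $a-2kv$ stays uniformly above the critical value $\gamma/\beta$.
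Nothing is asked of the energy, or of the negative part of the pressure.

\begin{remark}
Three questions are not settled here: the regularity for general superlinear $f$, the decay in the norm of $\V$,
and the decay for fields $P$ without a potential, such as a truncation of the Kuznetsov term in \eqref{JMGT}.
\end{remark}

\section{The Linear Problem}
\label{SLIN}

\noindent
Fix $T>0$. For a given $F=(F_0,F_1)$ with values in $\R\times\R^3$, consider
\begin{equation}
\label{LIN}
\partial_t(w+F_0)+\beta Av+\dv F_1=0.
\end{equation}
Let $X=H^1\times H$, normed by $\|(y,w)\|_X^2=\beta\|y\|_1^2+\|w\|^2$. The operator $\AA(y,w)=(w,-\beta Ay)$ generates a unitary group on $X$,
and maps its domain $X_1=H^2\times H^1$ isomorphically onto $X$. We also define
\begin{align*}
\BB F&=(\beta^{-1}A^{-1}\dv F_1,-F_0),&J(y,w)&=(w,\nabla y),\\
\RR F&=(0,\beta^{-1}\nabla A^{-1}\dv F_1),&(\D\varphi)(t)&=\int_0^t\e^{(t-s)\AA}\varphi(s)ds.
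\end{align*}
The maps $\BB:L^2\to X$, $J:X\to L^2$ and $J:X_1\to L^6$ are bounded.

Let $F\in W^{1,1}(0,T;L^2)$. In the variable
$$Y=(y,w),\qquad y=v+\beta^{-1}A^{-1}\dv F_1,$$
equation \eqref{LIN} reads $\partial_tY=\AA Y+\BB\partial_tF$. Hence, for all data in $\H$, it has a solution with
$(u,v,w)\in\C([0,T],\H)$, given by
\begin{equation}
\label{REP}
Y(t)=\e^{t\AA}Y(0)+(\D\BB\partial_tF)(t),\qquad\partial_tz=JY-\RR F.
\end{equation}
Uniqueness is a special case of the next lemma.

\begin{lemma}
\label{LOW}
Let $(u,v,w)\in L^\infty(0,T;\H)$, with $u(0)=v(0)=0$, satisfy
$$\partial_t\rho+\beta Av+\dv F_1=0,\qquad\rho=w+F_0+h,$$
where $F\in L^2(0,T;L^2)$ and $h\in L^\infty(0,T;H^{-1})$. If $\l h,v\r\geq-\varepsilon$ for some $\varepsilon\geq0$, then
$$\|z(t)\|^2\leq C_T\bigg[\varepsilon+\|\rho(0)\|_{-1}^2+\int_0^t\|F(s)\|^2ds\bigg].$$
\end{lemma}

\begin{proof}
Since $\rho\in W^{1,2}(0,T;H^{-1})$ and $\partial_tv=\rho-F_0-h$,
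$$\frac12\frac{d}{dt}\big[\beta\|v\|^2+\|\rho\|_{-1}^2\big]=-\beta\l F_0+h,v\r-\l\dv F_1,\rho\r_{-1}.$$
The Gronwall lemma gives the required bound for $\|v\|^2+\|\rho\|_{-1}^2$. The one for $\|u\|_1^2$ follows from the identity
$\beta Au(t)=\rho(0)-\rho(t)-\int_0^t\dv F_1ds$.
\end{proof}

We will use two published facts about smooth bounded domains of $\R^3$.
\begin{itemize}
\item[$\bullet$] The solutions of $\partial_{tt}y+\beta Ay=0$ satisfy (see \cite[Corollary 2.1]{BLP})
\begin{equation}
\label{BLP}
\|y\|_{L^5(0,T;L^{10})}\leq C_T\big[\|y(0)\|_1+\|\partial_ty(0)\|\big].
\end{equation}
\item[$\bullet$] For $1<r<\infty$, the domain of $A^{1/2}$ in $L^r$ is $W^{1,r}_0$ (see \cite{SEE}). Thus $\nabla A^{-1/2}$ is bounded on $L^r$ and,
by duality, so is $\RR$.
\end{itemize}
From now on,
$$\sigma=\frac5{12}.$$
What matters is that $\sigma<1/2$.

\begin{lemma}
\label{STRI}
For every $\varphi\in W^{\sigma,2}(0,T;X)$,
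$$\|J\D\varphi\|_{L^2(0,T;L^3)}\leq C_T\|\varphi\|_{W^{\sigma,2}(0,T;X)}.$$
\end{lemma}

\begin{proof}
If $(y,w)=\e^{t\AA}Y_0$ with $Y_0\in X_1$, then \eqref{BLP} applies to $w$ and to $A^{1/2}y$. Therefore,
\begin{equation}
\label{FREE}
\|J\e^{t\AA}Y_0\|_{L^2(0,T;L^{10})}\leq C_T\|Y_0\|_{X_1}.
\end{equation}
The operator $\varphi\mapsto J(\D\varphi+\AA^{-1}\varphi)$ is bounded from $L^2(0,T;X)$ to $L^2(0,T;L^2)$.
If $\varphi\in W^{1,1}(0,T;X)$, an integration by parts gives
\begin{equation}
\label{PARTS}
\D\varphi+\AA^{-1}\varphi=\e^{t\AA}\AA^{-1}\varphi(0)+\D\AA^{-1}\partial_t\varphi.
\end{equation}
By \eqref{FREE} and the Minkowski inequality, the same operator is then bounded from $W^{1,2}(0,T;X)$ to $L^2(0,T;L^{10})$.
As $\frac{1-\sigma}2+\frac\sigma{10}=\frac13$, complex interpolation shows that it is bounded from $W^{\sigma,2}(0,T;X)$ to $L^2(0,T;L^3)$.
Finally, $\|J\AA^{-1}\varphi\|_{L^6}\leq C\|\varphi\|_X$ at every time.
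\end{proof}

\section{A Composition Estimate}
\label{SCOMP}

\noindent
In this section only, $z:\R\to\R^d$ is a locally absolutely continuous function of one variable with $z'\in W^{\sigma,2}(\R)$. We set
$$[\psi]^2=\int_\R\int_\R\frac{|\psi(t+\tau)-\psi(t)|^2}{|\tau|^{1+2\sigma}}d\tau dt.$$
The Taylor remainder
$$\Theta(t,\tau)=z(t+\tau)-z(t)-\tau z'(t)=\tau\int_0^1\big[z'(t+\theta\tau)-z'(t)\big]d\theta$$
satisfies, by the Jensen inequality and a change of variable,
\begin{equation}
\label{TAYLOR}
\int_\R\int_\R\frac{|\Theta(t,\tau)|^2}{|\tau|^{3+2\sigma}}d\tau dt\leq[z']^2.
\end{equation}
Since $\sigma<1/2$, we have at our disposal the fractional Hardy inequalities (see \cite[Section 1.4.4]{GRI})
\begin{equation}
\label{HARDY}
\int_0^1\frac{|\psi(t)|^2}{\min\{t,1-t\}^{2\sigma}}dt\leq C\|\psi\|^2_{W^{\sigma,2}(0,1)},\qquad
\int_\R\frac{|\psi(t)|^2}{|t|^{2\sigma}}dt\leq C[\psi]^2,
\end{equation}
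for $\psi\in W^{\sigma,2}(0,1)$ and $\psi\in W^{\sigma,2}(\R)$, respectively.
They have the following nonlinear counterpart. The use of the zeros of $z$ in its proof is the idea of \cite{BM}.

\begin{lemma}
\label{NLH}
We have
$$\int_{\{z\neq0\}}\frac{|z'(t)|^{2+2\sigma}}{|z(t)|^{2\sigma}}dt\leq C[z']^2.$$
\end{lemma}

\begin{proof}
Each component satisfies $|z_i|\leq|z|$, and $z_i'=0$ a.e.\ on $\{z_i=0\}$. So it suffices to treat a scalar $z$.
Let $r(t)\in[0,\infty]$ be the distance of $t$ from the zero set of $z$.
On a bounded connected component $I$ of $\{z\neq0\}$ the function $z'$ has zero mean. Hence the first inequality in \eqref{HARDY},
the Poincar\'e inequality and a rescaling yield
$$\int_I\frac{|z'(t)|^2}{r(t)^{2\sigma}}dt\leq C\int_I\int_I\frac{|z'(t)-z'(s)|^2}{|t-s|^{1+2\sigma}}dsdt,$$
with $C$ independent of $I$. At most two components are half-lines, and there we use the second inequality in \eqref{HARDY}.
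Summing over the components,
\begin{equation}
\label{DIST}
\int_{\{z\neq0\}}|z'|^2r^{-2\sigma}dt\leq C[z']^2.
\end{equation}
Now fix $t$ with $z(t)z'(t)\neq0$, and put $\ell=|z(t)|/|z'(t)|$. The integrand in the statement equals $|z'(t)|^2\ell^{-2\sigma}$.
If $r(t)\leq2\ell$, it is at most twice the integrand in \eqref{DIST}.
If $r(t)>2\ell$, take $\tau$ with $\tau z(t)z'(t)<0$ and $\frac32\ell<|\tau|<2\ell$.
Then $z(t+\tau)$ has the sign of $z(t)$, whereas $z(t)+\tau z'(t)$ has the opposite sign and modulus at least $\frac12\ell|z'(t)|$.
Thus $|\Theta(t,\tau)|\geq\frac12\ell|z'(t)|$ for these $\tau$, and
$$|z'(t)|^2\ell^{-2\sigma}\leq C\int_\R\frac{|\Theta(t,\tau)|^2}{|\tau|^{3+2\sigma}}d\tau.$$
We conclude by \eqref{TAYLOR}.
\end{proof}

\begin{proposition}
\label{COMP}
Let $Q$ be a $\C^2$ map on $\R^d$ with $|DQ(x)|+|x||D^2Q(x)|$ bounded. Then
$$[(Q\circ z)']\leq C[z'],$$
where $C$ is independent of $z$.
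\end{proposition}

\begin{proof}
If $|x'-x|\leq|x|/2$, the segment from $x$ to $x'$ stays at distance at least $|x|/2$ from the origin. Consequently,
$$|DQ(x')-DQ(x)|\leq C\min\{1,|x'-x|/|x|\},\qquad x\neq0.$$
The increment of $(Q\circ z)'$ between $t$ and $t+\tau$ is
$$DQ(z(t+\tau))\big[z'(t+\tau)-z'(t)\big]+\big[DQ(z(t+\tau))-DQ(z(t))\big]z'(t).$$
The first term contributes at most $C[z']^2$ to $[(Q\circ z)']^2$. In the second one we may assume $z(t)\neq0$ and $z'(t)\neq0$, and define $\ell$ as above.
Where $|\Theta(t,\tau)|\geq|\tau z'(t)|$, this term is bounded by $C|\Theta(t,\tau)|/|\tau|$, and \eqref{TAYLOR} applies.
Elsewhere $|z(t+\tau)-z(t)|\leq2|\tau z'(t)|$, so the term is bounded by $C|z'(t)|\min\{1,|\tau|/\ell\}$. Since
$$\int_\R\frac{\min\{1,|\tau|/\ell\}^2}{|\tau|^{1+2\sigma}}d\tau=C\ell^{-2\sigma},$$
Lemma~\ref{NLH} finishes the proof.
\end{proof}

\section{The Lipschitz Problem: Existence and Uniqueness}
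\label{SEU}

\noindent
Up to the end of Section~\ref{SDEC}, we assume that $f'$ is bounded.
In this section and in the next one, $C$ may depend on $T$ and on the data, but not on the index $n$.
For any function $z=(v,\xi)$ of $(x,t)$, define
\begin{align*}
Q(z)&=\big(\alpha v+f(v)+P_0(z),\,-\gamma\xi+P_1(z)\big),\\
\FF[z]&=Q(z)+(0,g*\xi).
\end{align*}
Then \eqref{EQ} is \eqref{LIN} with $F=\FF[z]$. If $z(0)=\bar z:=(v_0,\nabla u_0)$, we have
\begin{equation}
\label{DF}
\partial_t\FF[z]=\partial_tQ(z)+(0,g*\partial_t\xi)+(0,g\nabla u_0).
\end{equation}
We set $z^0\equiv\bar z$, and let $u^{n+1}$ be the solution to \eqref{LIN} with $F=\FF[z^n]$ and the given data. We will repeatedly use
the following fact on nonnegative functions, proved by induction:
\begin{equation}
\label{ITER}
a_0=0,\quad a_{n+1}(t)\leq C+C\int_0^ta_n(s)ds\qquad\Longrightarrow\qquad a_n(t)\leq C\e^{Ct}.
\end{equation}

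\begin{proposition}
\label{EUL}
For data in $\H$, the sequence $z^n$ is bounded in $W^{1,\infty}(0,T;L^2)$, and converges in $\C([0,T],L^2)$ to $z=(\partial_tu,\nabla u)$,
where $u$ is the unique weak solution. Moreover, $(u,v,w)\in\C([0,T],\H)$.
\end{proposition}

\begin{proof}
By \eqref{REP} and \eqref{DF}, the functions $a_n=\|\partial_tz^n\|$ fulfill the hypothesis of \eqref{ITER}. By Lemma~\ref{LOW},
$$\|z^{n+1}(t)-z^n(t)\|^2\leq C\int_0^t\|z^n(s)-z^{n-1}(s)\|^2ds.$$
Hence $z^n$ converges to some $z\in W^{1,\infty}(0,T;L^2)$. Let $u$ solve \eqref{LIN} with $F=\FF[z]$.
Lemma~\ref{LOW}, applied to $u-u^{n+1}$, shows that $z=(\partial_tu,\nabla u)$. The same lemma, together with the Gronwall lemma, gives uniqueness.
\end{proof}

\section{The Lipschitz Problem: Regularity}
\label{SREG}

\noindent
Here we assume (n2), and take the data in $\V$. Then $\bar z\in W^{1,2}(\Omega)$, so that $Y(0)\in X_1$.
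Besides, $\BB(0,\nabla u_0)=(-u_0/\beta,0)\in X_1$. Thus the function
$$Y_*=\e^{t\AA}Y(0)+\D\big[g\,\BB(0,\nabla u_0)\big]$$
belongs to $\C([0,T],X_1)\cap W^{1,1}(0,T;X)$, and does not depend on $n$. By \eqref{REP} and \eqref{DF},
\begin{equation}
\label{SPLIT}
\partial_tz^{n+1}=JY_*+J\D\varphi^n-\RR\FF[z^n],\qquad\varphi^n=\BB\big[\partial_tQ(z^n)+(0,g*\partial_t\xi^n)\big].
\end{equation}
The quantity we want to bound is
$$e[z](t)=\|\partial_tz(t)\|_{W^{1,2}}+\|\partial_{tt}z(t)\|.$$

\begin{lemma}
\label{HIGH}
Let $z(0)=\bar z$, $e[z]\in L^\infty(0,T)$ and $\|\partial_tz(0)\|\leq\|(w_0,\nabla v_0)\|$.
Then the solution $\tilde u$ to \eqref{LIN} with $F=\FF[z]$ has the regularity of a strong solution, and
$$e[\tilde z](t)\leq C+C\int_0^t\big(1+\|\partial_tz(s)\|_{L^3}\big)e[z](s)ds.$$
\end{lemma}

\begin{proof}
Call $\Gamma(t)$ the right-hand side. Since $DQ$ and $D^2Q$ are bounded,
$$\|\partial_{tt}Q(z)\|\leq C\|\partial_{tt}z\|+C\|\partial_tz\|_{L^3}\|\partial_tz\|_{L^6}\leq C\big(1+\|\partial_tz\|_{L^3}\big)e[z].$$
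By \eqref{PARTS}, the function $\D\BB\partial_tQ(z)$ is then continuous in $X_1$, with norm at most $C\Gamma(t)$.
The same is true of $\D\BB(0,g*\partial_t\xi)$, because $\BB(0,\cdot)$ maps $W^{1,2}$ into $X_1$, and hence of $\tilde Y=(\tilde y,\tilde w)$.
Moreover, $F_1$ is continuous in $W^{1,2}$ and $\partial_tF_0$ is continuous in $H$, with norms at most $C\Gamma(t)$. The conclusion is read from
$$\tilde v=\tilde y-\beta^{-1}A^{-1}\dv F_1,\qquad\partial_t\tilde w=-\beta A\tilde y-\partial_tF_0,\qquad
\tilde u(t)=u_0+\int_0^t\tilde v\,ds.\qedhere$$
\end{proof}

By induction, each $e[z^n]$ is a bounded function. The next result makes the bound uniform in $n$.

\begin{proposition}
\label{KEY}
The sequence $\partial_tz^n$ is bounded in $L^2(0,T;L^3)$.
\end{proposition}

\begin{proof}
For a function $\psi$ on $(0,T)$ with values in a Hilbert space, extended by zero to negative times, and for $t\leq T$, let
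$$N_t(\psi)^2=\int_0^t\|\psi(s)\|^2ds+\int_{-\infty}^t\int_{-\infty}^t\frac{\|\psi(s)-\psi(s')\|^2}{|s-s'|^{1+2\sigma}}dsds'.$$
This quantity is nondecreasing in $t$, and $N_t(\psi(\cdot-\tau))=N_{t-\tau}(\psi)$ for $0\leq\tau\leq t$.
Writing $(\D\psi)(s)=\int_0^t\e^{\tau\AA}\psi(s-\tau)d\tau$ for $s\leq t$, and similarly for $g*\psi$, the Minkowski inequality gives
\begin{equation}
\label{MINK}
N_t(\D\psi)\leq\int_0^tN_s(\psi)ds,\qquad N_t(g*\psi)\leq\|g\|_{L^1}N_t(\psi).
\end{equation}
If $\psi\in W^{1,1}(0,T)$, its extension is bounded and has bounded variation. So the squared $L^2$-norm of its increments of step $\tau$
is at most $C\min\{|\tau|,1\}\|\psi\|^2_{W^{1,1}}$. As $\sigma<1/2$,
\begin{equation}
\label{W11}
N_T(\psi)\leq C\|\psi\|_{W^{1,1}(0,T)}.
\end{equation}

Next, fix $t$ and $x\in\Omega$. Extend $\partial_tz^n(x,\cdot)$ from $(-\infty,t)$ to $\R$ by even reflection about $t$.
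This multiplies the double integral by at most four. Apply Proposition~\ref{COMP} to the primitive which equals $\bar z(x)$ at negative times,
with $d=4$ for $P$, and with $d=1$ for $f$. Integrating in $x$, we obtain
$$N_t(\partial_tQ(z^n))\leq CN_t(\partial_tz^n),$$
with $C$ independent of $t$. Hence $N_t(\varphi^n)\leq CN_t(\partial_tz^n)$.

By Proposition~\ref{EUL} and \eqref{DF}, the first and the last term on the right-hand side of \eqref{SPLIT} are bounded in $W^{1,1}(0,T;L^2)$.
Therefore \eqref{MINK}-\eqref{W11} yield
$$N_t(\partial_tz^{n+1})\leq C+C\int_0^tN_s(\partial_tz^n)ds.$$
In view of \eqref{ITER}, the sequence $\varphi^n$ is bounded in $W^{\sigma,2}(0,T;X)$. By Lemma~\ref{STRI}, $J\D\varphi^n$ is bounded in $L^2(0,T;L^3)$.
Finally, $JY_*\in\C([0,T],L^6)$ and
$$\|\RR\FF[z^n](t)\|_{L^3}\leq C\sup_{s\leq t}\|z^n(s)\|_{L^3}\leq C+C\int_0^t\|\partial_tz^n(s)\|_{L^3}ds.$$
Going back to \eqref{SPLIT}, we see that \eqref{ITER} applies to $a_n(t)=\int_0^t\|\partial_tz^n\|_{L^3}^2ds$.
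\end{proof}

\section{The Lipschitz Problem: The Energy Inequality}
\label{SEI}

\noindent
In this section and in the next one we assume (g1), (g2) and (n3), and $u$ is a weak solution.
Although $f'$ is still bounded, the constants $c,C>0$ depend on $f$ \emph{only through the constants in} (n1).
They are independent of the solution and of time. Put
$$\gamma_0=\gamma-\kappa,\qquad\W(z)=\N(z)+\int_0^vf(y)dy,\qquad\zeta=\kappa u-g*u=G*v+Gu_0.$$
The function $\W$ is convex. Denoting its partial gradients at $z$ by $\W_v$ and $\W_\xi$, equation \eqref{EQ} becomes
\begin{equation}
\label{EQ2}
\partial_t(w+\alpha v)+A(\beta v+\gamma_0u+\zeta)+\partial_t\W_v+\dv\W_\xi=0.
\end{equation}
We introduce the functionals
\begin{align*}
\F&=\frac12\|w+\alpha v\|^2+\frac{\gamma_0}{2\alpha}\|v+\alpha u\|_1^2+\int_\Omega\big[\alpha(v\W_v-\W)-\W_\xi\cdot\nabla v\big]dx,\\
\M&=\frac{b+\kappa}{2\alpha}\|v\|_1^2+\l G*v,v\r_1,\qquad\qquad\B=b\|v\|_1^2+\l K*v,v\r_1.
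\end{align*}
Since $\partial_t(G*v)=\kappa v-g*v$, on any interval where $v$ is differentiable in $H^1$ we have
\begin{equation}
\label{MID}
\frac{d}{dt}\M+\B=\Big\l\frac{b+\kappa}{\alpha}v+G*v,\,\partial_tv+\alpha v\Big\r_1.
\end{equation}

\begin{lemma}
\label{ENERGY}
We have $\F\geq c\|w+\alpha v\|^2+c\|v+\alpha u\|_1^2$ and
\begin{equation}
\label{DISS}
\frac{d}{dt}\big[\F+\M+G\l u_0,v\r_1\big]+\B\leq-K\l u_0,v\r_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\nabla u+\nabla v/\alpha$. By (n3) and by convexity,
$$\frac{\gamma_1}2|\eta|^2\geq\W(0,\eta)\geq\W-v\W_v+\frac1\alpha\W_\xi\cdot\nabla v.$$
So the integral in $\F$ is at least $-\frac{\gamma_1}{2\alpha}\|v+\alpha u\|_1^2$, and the lower bound follows from $\gamma_1<\gamma_0$.

To prove \eqref{DISS}, we test \eqref{EQ2} with $w+\alpha v$. We split
$$\beta v+\gamma_0u+\zeta=\frac{\gamma_0}\alpha(v+\alpha u)+\Big[\frac{b+\kappa}\alpha v+G*v\Big]+Gu_0.$$
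The first summand produces the derivative of the second term of $\F$, and the bracket is handled by \eqref{MID}. The last summand gives
$$G\l u_0,w+\alpha v\r_1=\frac{d}{dt}\big[G\l u_0,v\r_1\big]+K\l u_0,v\r_1.$$
For the nonlinear terms we find
\begin{align}
\label{TESTV}
\l\partial_t\W_v+\dv\W_\xi,v\r&=\frac{d}{dt}\int_\Omega(v\W_v-\W)dx,\\
\l\partial_t\W_v+\dv\W_\xi,w\r&=\int_\Omega D^2\W(z)\partial_tz\cdot\partial_tz\,dx-\frac{d}{dt}\l\W_\xi,\nabla v\r.\notag
\end{align}
Dropping the nonnegative Hessian term, we get \eqref{DISS}.
As $w$ is only in $H$, the computation is first carried out with the test function $\Pi_j(w+\alpha v)$, where $\Pi_j$ projects on the first $j$ eigenfunctions of $A$.
After the above integrations by parts in time, $\nabla\Pi_jw$ no longer appears. Since $(u,v,w)$ is continuous in $\H$ and
$\partial_tD\W(z)$ is bounded in $L^2$ on bounded time intervals, we can let $j\to\infty$ in the integrated identity.
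\end{proof}

Neither $\M$ nor $\B$ has a sign. Hypothesis (g2) controls them together.

\begin{lemma}
\label{POS}
There is $\omega_0\in(0,\delta/2]$ such that, for all $\omega\in[0,\omega_0]$, $T>0$ and $v\in\C([0,T],H^1)$,
$$\e^{2\omega T}\M(T)+\int_0^T\e^{2\omega t}\B\,dt\geq\frac\mu2\bigg[\frac{\e^{2\omega T}}{2\alpha}\|v(T)\|_1^2+\int_0^T\e^{2\omega t}\|v\|_1^2dt\bigg].$$
\end{lemma}

\begin{proof}
Let first $\omega=0$. Continue $v$ by $v(t)=\e^{-\alpha(t-T)}v(T)$ for $t>T$. There the right-hand side of \eqref{MID} vanishes, and $\M(t)\to0$ as $t\to\infty$.
Thus $\M(T)=\int_T^\infty\B\,dt$. By the Plancherel theorem, with $\hat v$ the Laplace transform of $v$,
$$\M(T)+\int_0^T\B\,dt=\frac1{2\pi}\int_\R\Phi(\nu)\|\hat v(i\nu)\|_1^2d\nu\geq\mu\int_0^\infty\|v\|_1^2dt.$$
This is the claim with $\mu$ in place of $\mu/2$.
For $\omega>0$, the left-hand side of the claim is the unweighted expression for $\e^{\omega t}v$, with $K$ and $G$ replaced by $\e^{\omega s}K$ and $\e^{\omega s}G$.
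By (g1), as $\omega\to0$ these kernels converge to $K$ in $L^1$ and to $G$ in $L^2$, respectively.
By the Young and the Cauchy-Schwarz inequalities, the error is absorbed for small $\omega$, uniformly in $T$.
\end{proof}

\section{The Lipschitz Problem: Exponential Decay of the Energy}
\label{SDEC}

\begin{proposition}
\label{EXPL}
Theorem~{\rm\ref{EXP}(i)} holds when $f'$ is bounded, with $M$ and $\omega$ depending on $f$ only through the constants in {\rm (n1)}.
\end{proposition}

\begin{proof}
For $T>0$ and $\omega\in[0,\omega_0]$, let
$$S=\sup_{t\leq T}\e^{2\omega t}\E(t),\qquad V=\int_0^T\e^{2\omega t}\|v\|_1^2dt,\qquad I=\int_0^T\e^{2\omega t}\E\,dt,$$
and set $\Lambda_0=1+\|v_0\|_1^q$ and $\Lambda=1+\sup_{t\leq T}\|v(t)\|_1^q$.
By (g1), $\e^{\omega s}K$ is bounded in $L^1$ and $\e^{\omega s}G$ is bounded in $L^1\cap L^\infty$. In particular,
\begin{equation}
\label{ZETA}
\int_0^T\e^{2\omega t}\big[\|\zeta\|_1^2+|\M|+|G\l u_0,v\r_1|\big]dt\leq C\big[V+\E(0)\big].
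\end{equation}
Since $q+2<6$,
\begin{equation}
\label{GROW}
\int_\Omega|f(v)|(|v|+|u|)dx\leq C(1+\|v\|_1^q)\|v\|_1(\|v\|_1+\|u\|_1).
\end{equation}
Hence $\F\leq C\Lambda\E$ and $\F(0)\leq C\Lambda_0\E(0)$.
We multiply \eqref{DISS} by $\e^{2\omega t}$ and integrate. Using Lemmas~\ref{ENERGY} and \ref{POS}, along with \eqref{ZETA}, we find
$$\e^{2\omega T}\E(T)+V\leq C\Lambda_0\E(0)+C\|u_0\|_1S^{1/2}+C\omega\Lambda I.$$
The right-hand side is nondecreasing in $T$. Thus
\begin{equation}
\label{ONE}
S+V\leq C\Lambda_0\E(0)+C\omega\Lambda I.
\end{equation}
Taking $\omega=0$, we learn that $\Lambda\leq\Lambda_R$ for all $T$ whenever $\E(0)\leq R$, where $\Lambda_R$ is independent of $R$ if $q=0$.

It remains to control $I$. Define
\begin{align*}
\Psi_1&=-\l w,v\r-\frac\alpha2\|v\|^2-\frac{\gamma_0}2\|u\|_1^2-\int_\Omega(v\W_v-\W)dx,\\
\Psi_2&=\l w+\alpha v+\W_v,u\r-\frac12\|v\|^2+\frac\beta2\|u\|_1^2.
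\end{align*}
Testing \eqref{EQ2} with $v$ and with $u$, and recalling \eqref{TESTV}, we get
\begin{align*}
\frac{d}{dt}\Psi_1+\|w\|^2&=\beta\|v\|_1^2+\l\zeta,v\r_1,\\
\frac{d}{dt}\Psi_2+\gamma_0\|u\|_1^2&=\l\W_\xi,\nabla u\r+\l\W_v,v\r+\alpha\|v\|^2-\l\zeta,u\r_1.
\end{align*}
By (n3) and the Lipschitz continuity of $P$, we have $\W_\xi\cdot\xi\leq\gamma_1|\xi|^2+C|v||\xi|$.
On account of \eqref{GROW}, the sum $\Psi=\Psi_1+\Psi_2$ therefore satisfies
$$\frac{d}{dt}\Psi+c\,\E\leq C\Lambda_R\|v\|_1^2+C\|\zeta\|_1^2,\qquad|\Psi|\leq C\Lambda_R\E.$$
Another integration with the weight $\e^{2\omega t}$, together with \eqref{ZETA}, gives
\begin{equation}
\label{TWO}
I\leq C\Lambda_R(S+V)+C\omega\Lambda_RI.
\end{equation}
If $\omega>0$ is a sufficiently small multiple of $\Lambda_R^{-2}$, then \eqref{ONE} and \eqref{TWO} imply $S\leq C\Lambda_R\E(0)$ for every $T$.
\end{proof}

\section{Proofs of the Main Results}
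\label{SPROOF}

\begin{proof}[Proof of Theorem~\ref{EU}]
Let $\FF^\circ$ be the operator $\FF$ without the term $f(v)$. Given two weak solutions with the same data, we apply Lemma~\ref{LOW} to their difference,
with $F=\FF^\circ[z^1]-\FF^\circ[z^2]$, $h=f(v^1)-f(v^2)\in L^{6/5}\subset H^{-1}$ and $\varepsilon=0$. Uniqueness follows by the Gronwall lemma.

For $m\geq1$, let $f_m$ be the $\C^1$ function equal to $f$ on $[-m,m]$ and affine on the two remaining half-lines.
It satisfies (n1) uniformly in $m$. Let $u_m$ be the corresponding solution given by Proposition~\ref{EUL}. By \eqref{REP},
\begin{equation}
\label{BASIC}
\frac12\frac{d}{dt}\|Y_m\|_X^2=\l\BB\partial_t\FF^\circ[z_m],Y_m\r_X-\int_\Omega f_m'(v_m)w_m^2dx.
\end{equation}
The integral is nonnegative, and neither $Y_m(0)$ nor $\RR\FF[z_m]$ involves $f_m$. So $\|\partial_tz_m(t)\|\leq C+C\int_0^t\|\partial_tz_m\|ds$,
and $(u_m,v_m,w_m)$ is bounded in $\H$ on $[0,T]$, uniformly in $m$. For $j>m$,
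$$|f_j(v)-f_m(v)|+|f(v)-f_m(v)|\leq Cm^{q-4}|v|^5.$$
Since $f_j$ is nondecreasing and $H^1\subset L^6$, the function $h=f_j(v_j)-f_m(v_m)$ satisfies
$$\l h,v_j-v_m\r\geq-Cm^{q-4}\qquad\text{and}\qquad\|h(0)\|_{-1}\leq Cm^{q-4}.$$
By Lemma~\ref{LOW} and the Gronwall lemma, $z_m$ converges in $\C([0,T],L^2)$. By interpolation, $v_m\to v$ in $\C([0,T],L^r)$ for all $r<6$,
whence $f_m(v_m)\to f(v)$ in $\C([0,T],L^{6/5})$. The equation, integrated in time, now shows that $w_m$ converges in $\C([0,T],H^{-1})$.
Thus $(u_m,v_m,w_m)$ converges weakly in $\H$ at every time, and the limit is a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{REG}]
Lemma~\ref{HIGH}, Proposition~\ref{KEY} and the Cauchy-Schwarz inequality give
$$e[z^{n+1}](t)^2\leq C+C\int_0^te[z^n](s)^2ds.$$
By \eqref{ITER}, $e[z^n]$ is uniformly bounded. Hence the limit $z$ of Proposition~\ref{EUL} satisfies $e[z]\in L^\infty(0,T)$.
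Since $u$ solves \eqref{LIN} with $F=\FF[z]$, it is a strong solution by Lemma~\ref{HIGH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EXP}]
By Proposition~\ref{EXPL}, the functions $u_m$ above satisfy \eqref{DECAY} uniformly in $m$. Part (i) follows by weak lower semicontinuity.

Concerning (ii), let $f=0$ and $P=0$, and let $A\phi=\lambda\phi$ with $\phi\neq0$. The solution with data $(0,0,\phi)$ has Laplace transform $\phi/\chi_\lambda(p)$, where
$$\chi_\lambda(p)=p^2(p+\alpha)+\lambda\big[\beta p+\gamma-\hat g(p)\big].$$
If \eqref{DECAY} holds, then no $\chi_\lambda$ vanishes in the half-plane $\operatorname{Re}p>-\min\{\omega/2,\delta\}$.

Suppose $b\leq0$. By the Riemann-Lebesgue lemma, as $\lambda\to\infty$,
$$\lambda^{-1}\chi_\lambda\big(i\sqrt{\beta\lambda}+p\big)\to-2\beta p-b$$
locally uniformly for $\operatorname{Re}p>-\delta$. By the Hurwitz theorem, $\chi_\lambda$ has zeros whose real parts tend to $-b/(2\beta)\geq0$.
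So \eqref{DECAY} fails.

Suppose $b>0$. As $g\geq0$, the function $\Phi$ is positive at zero and at infinity. Since (g2) fails, $\Phi(\nu)=0$ for some $\nu>0$. The number
$$\vartheta=\frac{i\beta\nu+\gamma-\hat g(i\nu)}{\alpha+i\nu}$$
has imaginary part $\nu\Phi(\nu)/(\alpha^2+\nu^2)=0$, and $\alpha\vartheta=\gamma-\operatorname{Re}\hat g(i\nu)\geq\gamma-\kappa>0$.
Then $\chi_\lambda(i\nu)=0$ for $\lambda=\nu^2/\vartheta$, which is the first eigenvalue of $A$ on a suitable dilation of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{QUAD}]
For $m>\|v_0\|_{L^\infty}$, cut off the function $av-kv^2$ smoothly outside $[-m,m]$. The result has the form $\alpha v+f(v)$, with a suitable $\alpha\in\R$ and
$f$ satisfying (n1)-(n2). Theorem~\ref{REG} provides a global strong solution, whose pressure is continuous in $H^2\subset L^\infty$.
It solves \eqref{WEST} until $\|v\|_{L^\infty}$ reaches $m$. Conversely, any strong solution to \eqref{WEST} on a compact interval solves such a truncated problem.
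By Theorem~\ref{EU} we obtain a unique maximal strong solution, and $\|v\|_{L^\infty}$ is unbounded if $T_*<\infty$.

To prove (i), assume that $T_*<\infty$ and that $\theta(t)=|a|+2k\max_{\overline\Omega}v(\cdot,t)\geq0$ is summable on $(0,T_*)$. Note that $a-2kv\geq-\theta$.
We use \eqref{BASIC} with $\alpha=0$ and with $av-kv^2$ in place of $f_m$. Its last term is at most $\theta\|w\|^2$, so $\E$ is bounded on $[0,T_*)$ by the Gronwall lemma.
Next, $w$ is a finite energy solution of the wave equation
$$\partial_{tt}w+\beta Aw=-(a-2kv)\partial_tw+2kw^2-\gamma Av+g*Av+gAu_0,$$
whose right-hand side is locally summable with values in $H$. Since $\|w\|_{L^3}^3\leq C\|w\|^{3/2}\|w\|_1^{3/2}\leq C\|w\|_1^{3/2}$, for $C_0$ large the functional
$$\LL=C_0+\frac12\|\partial_tw\|^2+\frac\beta2\|w\|_1^2-\frac{2k}3\int_\Omega w^3dx$$
is equivalent to $1+\|\partial_tw\|^2+\|w\|_1^2$. The energy identity for $w$ gives
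$$\frac{d}{dt}\LL\leq\theta\|\partial_tw\|^2+\|{-\gamma}Av+g*Av+gAu_0\|\|\partial_tw\|.$$
Let $\LL_*(t)=\sup_{s\leq t}\LL(s)$. From \eqref{WEST} and $\|vw\|\leq C\|v\|_1\|w\|_1$ we get
$$\|Av(t)\|\leq C\LL(t)^{1/2}+C\int_0^t\|Av(s)\|ds,$$
whence $\|Av\|\leq C\LL_*^{1/2}$. Therefore,
$$\LL_*(t)\leq\LL(0)+C\int_0^t\big(1+\theta+|g|\big)\LL_*ds.$$
So $\LL_*$ is bounded, and $v$ is bounded in $H^2\subset L^\infty$, a contradiction.

Under the assumptions of (ii) we have $v\leq v_*=(a-\alpha)/(2k)$, where $v_*\geq0$ because of the boundary condition. By (i), $T_*=\infty$.
Moreover, $u$ is the weak solution to \eqref{EQ} with $P=0$ and
$$f(v)=2k\int_0^v\max\{v_*-y,0\}dy.$$
This function satisfies (n1) with $q=1$, and Theorem~\ref{EXP} applies.
\end{proof}

\end{document}
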